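# Exact law and weak-disorder asymptotics of pinning fields in the 3d-Gaussian RFIM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random fields of the spins that remain unreversed along the descending branch of the zero-temperature Gaussian Random Field Ising Model (RFIM) on the cubic lattice. For any disorder σ, these pinning fields are independent once the spin configuration is given. For small σ we prove asymptotic formulae, with prefactors, for their distribution and for the magnetization on both sides of the coercive field. The average pinning field grows across coercivity by a factor of at least exp[(6√3−o(1))/σ²], but any discontinuity it has there is exponentially small in 1/σ². Its increases of order one occur later, at |B| = 2 and |B| = 6/(2√2−1).

**Keywords:** hysteresis, random field Ising model, pinning fields, bootstrap percolation

## 1. Introduction

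When a disordered ferromagnet is driven away from saturation, the weakly held moments reverse first. The moments that survive therefore sample the disorder in a biased way, and this bias sets the barriers for the rest of the reversal. The RFIM with athermal dynamics [1] is the simplest setting in which to study the effect.

Illa and Vives [2] called the random fields of the surviving spins *pinning fields* and simulated them in three dimensions. They found a histogram with several peaks, strong correlations near coercivity, and an average that rises abruptly there, discontinuously at low disorder. Exact averages of this kind are available on Bethe lattices [3,4].

On the cubic lattice, the dynamics is related to bootstrap percolation [5] and to its polluted version [6,7]. Using this relation, Ding, Yang and Zhuang [8] proved that, as σ→0, the magnetization tends to +1 for |B| < 3−√3 and to −1 for |B| > 3−√3. Their theorem does not determine the pinning fields. Beyond coercivity these fields live on a vanishing fraction of the lattice, and that fraction has to be known with small *relative* error.

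Our goal is to obtain this information. We first derive the joint law of the pinning fields, and then identify the clusters that survive at weak disorder. We do not decide whether the loop is strictly discontinuous at fixed σ, a question left open in [8].

## 2. Model

Spins $S_i=\pm1$ occupy $\mathbb Z^3$, or a periodic cube of $N=L^3$ sites, with Hamiltonian
$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j-\sum_i(h_i+B)S_i .$$
The $h_i$ are independent Gaussians with mean zero, variance $\sigma^2$ and density $g$. Starting from $S_i\equiv1$, the field is lowered to $B=-b<0$ and unstable spins are flipped.

A spin with $n$ reversed neighbours flips when $h_i<t_n=b+2n-6$. Its *threshold* $r_i$ is the least such $n\le6$, or 7 if there is none. We write
$$Q_n=P(h\ge t_n)=P(r>n),\qquad \mu_n=E[h\mid h\ge t_n]=\sigma^2g(t_n)/Q_n,$$
$$p_0=P(r=0),\qquad p_1=P(r\le1),\qquad p=P(r\le2),\qquad q=P(r\ge4).$$
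A site with $r_i\ge4$ is a *strong pin*.

A set is *stable* if each of its sites $i$ has fewer than $r_i$ neighbours outside it. No spin of a stable set can be the first of that set to flip. The set $U$ of unreversed (pinned) spins is therefore the largest stable set. Let $n_i$ be the number of reversed neighbours of $i$, and put
$$u=P(0\in U)=\tfrac12(1+m),\qquad f_n=P(n_0=n\mid 0\in U),\qquad \langle h^+\rangle=E[h_0\mid0\in U].$$

Clusters are nearest-neighbour connected. Distances are in the maximum norm unless indicated. Weak-disorder estimates hold for all sufficiently small σ, uniformly for $b$ in compact subsets of the stated range. The sign $\lesssim$ omits a constant, and $\varepsilon$ denotes any quantity bounded in modulus by $e^{-c/\sigma^2}$ for some $c>0$. Exponents are compared by means of
$$\sigma e^{-x^2/2\sigma^2}\lesssim P(h>x)\le e^{-x^2/2\sigma^2}\qquad(x\ge0\text{ bounded}).$$

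## 3. Results

### 3.1 Distribution and correlations

**Theorem 1.** *Let $\sigma>0$ be arbitrary. On the periodic cube, the pinning fields are independent given $U$, and $h_i$ is a Gaussian conditioned on $h_i\ge t_{n_i}$. On both the periodic cube and $\mathbb Z^3$, the density and average of a pinning field are*
$$f(h)=g(h)\sum_{n=0}^6\frac{f_n}{Q_n}\,\mathbf 1\{h\ge t_n\},\qquad \langle h^+\rangle=\sum_{n=0}^6f_n\mu_n. \tag{1}$$

*Proof.* The event $U=V$ occurs exactly when two conditions hold:

- all spins outside $V$ reverse while $V$ is held up;
- $V$ is stable.

The first involves only the fields outside $V$. The second is a separate inequality $h_i\ge t_{n_i}$ for each $i\in V$. This proves independence.

For (1) we hold only the origin up, as is done on trees in [3,4]. The resulting number $n^*$ of its reversed neighbours is independent of $h_0$. The origin is pinned exactly when $h_0\ge t_{n^*}$, and then $n_0=n^*$. ∎

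The histogram is thus a Gaussian times a staircase with seven steps, which accounts for the peaks seen in [2].

The theorem also explains the measured correlations. Let $\bar\mu$ and $s^2$ be the mean and variance of the numbers $\mu_{n_i}$, $i\in U$, in one sample. Average first over pinned sites, or distinct pairs of them, and then over samples with $|U|\ge2$. Conditional independence gives
$$C(h_i^+,h_j^+)\equiv N\big(\langle h_i^+h_j^+\rangle-\langle h_i^+\rangle^2\big)=N\,\mathrm{Var}(\bar\mu)-N\,E\!\left[\frac{s^2}{|U|-1}\right]. \tag{2}$$
A positive correlation can therefore come only from sample-to-sample fluctuations in the frequencies of the seven environments.

### 3.2 Weak disorder

From now on we work on $\mathbb Z^3$. Put
$$b_0=3-\sqrt3\simeq1.268,\qquad b_1=\frac{5-\sqrt5}2\simeq1.382,\qquad b_2=\frac6{2\sqrt2-1}\simeq3.282 .$$
With $Z=(1-Q_2^4)^{-1}$, define
$$w_n=q^8Z^3\binom3n2^n(Z-1)^{3-n}\quad(n\le3),\qquad w_4=w_5=0,\qquad w_6=Q_6, \tag{3}$$
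$$w=\sum_nw_n=q^8Z^3(Z+1)^3+Q_6,\qquad h_*=\frac1w\sum_nw_n\mu_n .$$

**Theorem 2.**

*(a) For $0<b<b_0$,*
$$1-u=p_0(1+\varepsilon),\qquad \langle h^+\rangle=\sigma^2g(6-b)(1+\varepsilon).$$

*(b) For $b>b_0$,*
$$u=w(1+\varepsilon),\qquad f_n=w_n/w+\varepsilon,\qquad \langle h^+\rangle\ge h_*(1-\varepsilon).$$
*For $b>b_1$, moreover, $\langle h^+\rangle=h_*(1+\varepsilon)$.*

*(c) For $1\le b\le3/2$, an interval that contains the whole coercive region,*
$$0<\langle h^+\rangle\lesssim e^{-1/(10\sigma^2)}.$$

We draw the consequences before giving the proof.

For $b_0<b<2$ we have $Z\sim1/(4p)$, $\mu_3\to b$ and $\mu_2\sim(2-b)p$. Hence
$$h_*\sim64\,(6+5b)\,p^3 .$$
Since $(6-b_0)^2-3(2-b_0)^2=12\sqrt3$, comparison with (a) gives
$$\liminf_{\beta\downarrow0}\ \liminf_{\sigma\to0}\ \sigma^2\ln\frac{\langle h^+\rangle_{b_0+\beta}}{\langle h^+\rangle_{b_0-\beta}}\ \ge\ 6\sqrt3 . \tag{4}$$
This proves a drastic relative increase at coercivity. By (c), however, any jump there is exponentially small in absolute size.

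The two terms of $w$ exchange dominance where $8b^2=(b+6)^2$, that is, at $b_2$. Therefore
$$\lim_{\sigma\to0}\langle h^+\rangle=\begin{cases}0,&0<b<2,\\ b,&2<b<b_2,\\ b+6,&b>b_2.\end{cases} \tag{5}$$
The first step has an explicit scaling form. For $b=2+\sigma y$, with $\bar\Phi$ the standard Gaussian tail,
$$\langle h^+\rangle\to16\left(\frac{1-\bar\Phi(y)^4}{2-\bar\Phi(y)^4}\right)^3 .$$

The proof of Theorem 2 first bounds the size of the minority clusters and then determines their shape.

### 3.3 Size of the clusters

**Lemma 3.** *Let $\ell=20\lceil\sigma^{-1}q^{-1/3}\rceil$ if $b<b_0$, and $\ell=\lceil\sigma^{-3}/p\rceil$ if $b>b_0$. Consider the cluster at the origin formed by reversed spins in the first case and by pinned spins in the second. For every $\lambda$ there is a constant $C_\lambda\ge1$ such that its diameter exceeds $C_\lambda\ell$ with probability at most $e^{-\lambda/\sigma^2}$.*

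Both cases use a standard hierarchy of sparse defects, of the kind introduced by Gács [9].

**Defects.** Partition the lattice into nested cubic blocks of sides $R_0=\ell$ and $R_k=K_kR_{k-1}$, where $K_k=10^4\,2^k$. Suppose that each level-0 block is declared good or bad according to the disorder in it and in its 26 neighbours, and is bad with probability $\eta_0=\varepsilon$.

A level-$k$ block is bad if it and its 26 neighbours contain two bad level-$(k-1)$ blocks whose indices differ by at least 10 in some coordinate. Its status depends only on sites within distance $2R_k$. Two such distant sub-blocks are therefore independent, and the probabilities of being bad satisfy
$$\eta_k\le(3K_k)^6\eta_{k-1}^2,\qquad\text{so}\qquad \eta_k\le(\text{const}\cdot\eta_0)^{2^k}. \tag{6}$$

Consider the bad level-$k$ blocks that lie in good level-$(k+1)$ blocks. Any two of them either have indices differing by less than 10 in every coordinate, or are at least $R_{k+1}$ apart. They thus form groups, and we call the bounding box of a group a *defect of rank $k$*.

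A defect of rank $k$ has diameter at most $10R_k$, and distinct defects of that rank are at least $R_{k+1}/2$ apart. By (6), every bad level-0 block almost surely lies in a defect. Also by (6), there is a $k=k(\lambda)$ such that, with probability at least $1-e^{-\lambda/\sigma^2}$,
$$\text{no defect of any rank }j\ge k\text{ comes within }200R_j\text{ of the origin}. \tag{7}$$
Since $R_k/\ell$ is a constant, it suffices to bound the diameter by a multiple of $R_{k-1}$ on the event (7).

**The case $b<b_0$.** We enclose the defects in surfaces held at their corners by strong pins. This follows the ideas of [7,8] and the method of covers of [10].

Divide each level-0 block into $20^3$ cells of side $a=\ell/20$. A strong pin is *clear* if the six axis-parallel rays of length $\ell$ issuing from it contain no site with $r\le2$. A block is good if it has no site with $r\le1$ and each of its cells contains a clear pin. Testing the first strong pin in each cell gives
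$$\eta_0\le\ell^3p_1+20^3\big(e^{-qa^3}+12\ell p\big)=\varepsilon,$$
because $b^2<3(2-b)^2$. Mark one site in every cell, choosing a clear pin whenever possible.

Choose a point $z$ in each defect. For a defect of rank $k$ and a sign vector $s\in\{\pm1\}^3$, start from the function $s\cdot(x-z)-100R_k$. Treat the ranks $j=k-1,\dots,0$ in turn. Whenever the current function has modulus less than $300R_j$ at the point $z'$ of a rank-$j$ defect, add the tent
$$600R_j\,\big(1-4|x-z'|/R_{j+1}\big)_+ .$$
Tents of equal rank have disjoint interiors. All tents of rank below $j$ together have height at most $R_j$, and the total added slope is less than $1/2$. The resulting function $F_s$ therefore has the following properties:

- It exceeds the initial function by at most $R_k$.
- Each step in a direction $s_ie_i$ raises it by an amount in $[1/2,3/2]$.
- $|F_s(z')|\ge200R_j$ for every defect of rank $j<k$.

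Let $V_s$ be the union of the octants $\{x:s_i(x_i-o_i)\ge0,\ i=1,2,3\}$ over the marked sites $o$ with $F_s(o)\ge0$. Then $V_s\subset\{F_s\ge0\}$. If $F_s(x)\ge9a$, the marked site in the cell diagonally behind that of $x$ shows that $x$ and all its neighbours lie in $V_s$.

The *cover* of the defect is $T=\mathbb Z^3\setminus\bigcup_sV_s$. It satisfies
$$\{|x-z|_1<99R_k\}\subset T\subset\{|x-z|_1<101R_k\}.$$
Let $T^+=\{|x-z|_1\le104R_k\}$, which contains every site within two steps of $T$. If $T'$ is the cover of another defect, of rank $j\le k$, then
$$T'^+\subset T\qquad\text{or}\qquad T'^+\cap T=\emptyset . \tag{8}$$
For $j=k$ this follows from the separation of defects. For $j<k$, each $F_s$ differs from $F_s(z')$ by at most $156R_j$ on $T'^+$. It is therefore either negative throughout $T'^+$ or larger than $9a$ throughout.

We claim that the uncovered sites form a stable set. Let $x$ be uncovered. All level-0 blocks within distance $\ell$ of $x$ are good, so $r_x\ge2$. By (8), $x$ is adjacent to at most one cover.

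Suppose that $x$ is adjacent to $T$. It belongs to some $V_s$, and hence to the octant of a marked site $o$. Since $x$ has a neighbour outside $V_s$, we have $F_s(x)<9a$, and so $|x-o|_1<18a<\ell$. Thus $o$ is a clear pin. The covered neighbours of $x$ lie outside the octant of $o$. If there are two of them, $x$ lies on a ray from $o$ and $r_x\ge3$. If there are three, $x=o$ and $r_x\ge4$. This proves the claim.

Every reversed spin is therefore covered. On the event (7), take the cover of highest rank that contains the origin, if there is one. Its rank is less than $k$, and by (8) no covered site outside it is adjacent to it. The reversed cluster thus has diameter at most $202R_{k-1}$.

**The case $b>b_0$.** We use Theorem 1 of Gravner and Holroyd [6], which states the following. Let the sites of $\mathbb Z^3$ independently be closed with probability $q'>0$, or initially occupied with probability $p'>0$. Let a site that is not closed become occupied once it has occupied neighbours along two different axes. Then the origin is eventually occupied with probability tending to 1 as $(p',q')\to(0,0)$.

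To separate nucleation from growth, generate the thresholds as follows. Take independent Bernoulli variables $\xi_i$ with mean $p_0/2$. Set $r_i=0$ if $\xi_i=1$, and otherwise let $r_i$ equal an independent variable $r_i'$ with the appropriate law. Then $P(r'\ge4)\le2q$ and $P(r'\le2)\ge p/2$.

A level-0 block is good if it has no site with $r'\ge4$ and each of its axis-parallel lines has a site with $r'\le2$. Then
$$\eta_0\le2q\ell^3+3\ell^2e^{-\sigma^{-3}/2}=\varepsilon,$$
because $b^2>3(2-b)_+^2$.

A level-0 block is *clean* if all its spins are reversed. For a higher block $X$, let $\Delta(X)$ be the bounding box of its bad sub-blocks. Call $X$ clean if all its sub-blocks outside $\Delta(X)$ are clean. We show that at every level
$$\text{a good block with clean neighbours along two different axes is clean.} \tag{9}$$
By symmetry, take these neighbours in the directions $-e_1$ and $-e_2$.

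At level 0 we use the renormalization of [7]. Treat the lines parallel to $e_3$ in order of increasing $x_1+x_2$. Each site of the current line has two reversed neighbours. A site with $r\le2$ flips, and the rest of the line follows because $r\le3$.

At a higher level, all bad sub-blocks of $X$ and of its neighbours lie in a cube $\Delta$ of $10^3$ sub-blocks. We apply (9) to the sub-blocks $v$ of $X$ in three stages.

1. Horizontal layers that miss the vertical range of $\Delta$ are clean, by induction on $v_1+v_2$.
2. Treat the other layers successively, starting next to a clean one and again in order of increasing $v_1+v_2$. A sub-block $v\notin\Delta$ has a clean vertical neighbour. At most one of $v-e_1$ and $v-e_2$ lies in $\Delta$, and the other is clean. Hence $v$ is clean.
3. For each axis choose a sign $s_i$ such that $X\cap\Delta$ does not touch the face of $X$ in the direction $s_ie_i$. Treat $(X\cap\Delta)\setminus\Delta(X)$ in order of decreasing $s\cdot v$. At most one of the three neighbours $v+s_ie_i$ lies in the box $\Delta(X)$, and the other two are clean. Hence $v$ is clean.

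This proves (9).

Now fix σ and let the level tend to infinity. The bad blocks form a field with bounded range of dependence and vanishing density. By [11] they are dominated by an independent field of vanishing density. Blocks on which $\xi\equiv1$ are clean, have positive but vanishing density, and are independent of the bad blocks. By (9) and the theorem of [6], the block containing a given site is good and clean with probability tending to 1.

Almost surely, then, every site lies in a good clean block of some level. The level-0 block of a pinned site is not clean. Descending through the levels, we find that the site lies in $\Delta(X)$ for some good $X$. Hence $U$ is covered by the defects.

Finally, a connected set covered by defects of rank at most $j$ has diameter at most $11R_j$. Indeed, by induction it meets at most one defect of rank $j$, so its diameter is at most $10R_j+22R_{j-1}+2$. On the event (7), the pinned cluster therefore cannot reach distance $11R_{k-1}+1$ from the origin. This completes the proof of Lemma 3. ∎

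### 3.4 Shape of the pinned clusters

A box can survive if its corners are blocked, as noted in [6]. We now bound the contribution of the other shapes.

Let $I$ be the pinned cluster of the origin. For $D\ge2$ put
$$\bar q=\max\{q,Q_6^{1/8}\},\qquad \delta=\max\Big\{\bar qD^3,\ \frac{Q_4}{\bar q^2},\ \frac{Q_5}{\bar q^4},\ \min(D^3p_1,Q_2)\Big\}.$$
Call a nonempty $I$ *exceptional* if its diameter is at most $D$ and it is neither a single site nor a box with all sides at least 2.

**Lemma 4.** *If $\delta\le1$, then*
$$P(I\text{ exceptional})\lesssim D^6\delta\bar q^8,\qquad P(I\text{ exceptional},\ n_0\ge3)\lesssim D^3\delta\bar q^8 .$$

*Proof.* An *$s$-corner* is a site $x\in I$ with $x+s_ie_i\notin I$ for $i=1,2,3$. It is a strong pin. A site that is a corner for two sign vectors has at least four reversed neighbours, and a corner for three or four has at least five. A corner for more than four would make $I$ a single site.

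Let $\Lambda$ be the bounding box of $I$. Each of the three faces meeting at its $s$-vertex carries an $s$-corner, found by maximizing first $s_ix_i$ and then $s\cdot x$. For each $s$, mark a minimal set of $s$-corners that meets these three faces. If this set has $c_s\in\{1,2,3\}$ elements, there are $\lesssim D^{3(c_s-1)}$ choices for it, given $\Lambda$. If only eight marks have been made and there is a further corner, mark that one too.

With $c$ marks in all, there are $\lesssim D^{3(c-8)}$ markings. The marked sites have the required thresholds with probability at most $\bar q^c$, and at most $\delta\bar q^c$ if some site is marked more than once. The cases with $c\ge9$ or a repeated site therefore contribute $\lesssim\delta\bar q^8$ for each $\Lambda$.

In the remaining case, the only corners are the eight distinct vertices of $\Lambda$. All edges of $\Lambda$ then lie in $I$, since a gap in an edge would create another corner. The edge sites therefore have $r\ge3$. If all other sites of $\Lambda$ had $r\ge2$, the box would be stable and $I$ would equal $\Lambda$.

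So $\Lambda$ contains a site off its edges with $r\le1$. It then also has an edge site that is next to a vertex and is not itself a vertex. Marking the former costs a factor $\lesssim D^3p_1$, and marking the latter costs $Q_2$. The contribution is again $\lesssim\delta\bar q^8$.

There are $\lesssim D^6$ boxes containing the origin, which gives the first bound. If $n_0\ge3$, the origin is a strong pin. Either it is marked, which leaves a bounded number of translates of each marked box, or it costs a further factor $q\le D^{-3}$. This gives the second bound. ∎

### 3.5 Proof of Theorem 2

**Part (a).** Let $F$ be the event that the origin is reversed and $r_0\ge1$. On $F$ its reversed cluster has at least two sites. The first of them to flip has $r=0$, and the second has $r\le1$. By Lemma 3 with $\lambda$ large,
$$P(F)\lesssim\ell^6p_0p_1+e^{-\lambda/\sigma^2}=\varepsilon p_0 .$$
Here we used $\ell^6\lesssim\sigma^{-6}q^{-2}$ and $(4-b)^2>2b^2$.

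Now $1-u=p_0+P(F)$. Since $Eh_0=0$ and $t_0\le h_0<t_6$ on $F$,
$$u\langle h^+\rangle=-E[h_0;\,h_0<t_0]-E[h_0;\,F]=\sigma^2g(t_0)+O(P(F)).$$
The result follows from $\sigma^2g(t_0)\ge(6-b)p_0$.

**Part (b).** Choose $\lambda$ with $e^{-\lambda/\sigma^2}\le\bar q^9$, and set $D=C_\lambda\ell$. Since $1/(4p)\le Z\le1/p$, we have $D\lesssim\sigma^{-3}Z$. Moreover $\delta=\varepsilon$, for three reasons:

- $\bar qD^3=\varepsilon$. For $b\le3$ we have $\bar q=q$ and $b>b_0$, while for $b\ge3$ we have $D\lesssim\sigma^{-3}$.
- Both $(b+2)^2/2$ and $(b+4)^2/4$ exceed $\min\{b^2,(b+6)^2/8\}$.
- $D^3p_1=\varepsilon$ for $b\le3$, and $Q_2=\varepsilon$ for $b\ge3$.

Let $\Lambda\ni0$ be a box with sides $k_1,k_2,k_3\ge2$. The probability that its vertices are strong pins and its other edge sites have $r\ge3$ is
$$\pi_\Lambda=q^8Q_2^{4(k_1+k_2+k_3-6)} .$$
These conditions are necessary for $I=\Lambda$.

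Conversely, suppose that they hold and that $\Lambda$ has diameter at most $D$. Suppose also that no site of $\Lambda$ off the edges has $r\le1$, and that no strong pin outside $\Lambda$ lies within distance $D$ of the origin. Then $\Lambda\subset I$. Unless $I$ has diameter greater than $D$, all its corners lie in $\Lambda$, and so $I=\Lambda$. A box with sites off its edges has $\pi_\Lambda\le q^8Q_2$. Hence, by Lemma 3,
$$0\le\pi_\Lambda-P(I=\Lambda)\lesssim\delta\bar q^8 . \tag{10}$$
The same argument gives $0\le Q_6-P(I=\{0\})\lesssim\delta\bar q^8$.

We now sum $\pi_\Lambda$ over the boxes in which the origin has $n$ outside neighbours. An axis along which the origin is extreme contributes $2Z$. Any other axis contributes
$$\sum_{k\ge2}(k-2)Q_2^{4(k-2)}=Z(Z-1).$$
The total is exactly the $w_n$ of (3). Boxes of diameter greater than $D$ contribute $\lesssim q^8p^{-6}e^{-\sigma^{-3}}\le\bar q^9$, and the other boxes number $\lesssim D^{6-n}$. Combining (10) with Lemmas 3 and 4, we obtain
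$$-D^{6-n}\delta\bar q^8\lesssim uf_n-w_n\lesssim D^6\delta\bar q^8\quad(n\le2),\qquad |uf_n-w_n|\lesssim D^3\delta\bar q^8\quad(n\ge3). \tag{11}$$

If $\bar q>q$, then $b>3$ and $Z\le2$. In all cases, therefore,
$$w\gtrsim Z^6\bar q^8,\qquad wh_*\gtrsim Z^3\bar q^8 .$$
The formulae for $u$ and $f_n$ now follow from (11).

For the average, note that all the $\mu_n$ are bounded and that $\mu_n\lesssim p^{3-n}$ for $n\le3$. For $b\le2$ the latter follows from $\mu_n\lesssim1-Q_n$ (for $n\le2$), $p_1\le p^2$ and $p_0\le p^3$. For $b\ge2$ it holds because $p\ge1/2$. Inserting (11) in (1) gives
$$-\varepsilon\le\frac{\langle h^+\rangle}{h_*}-1\lesssim\varepsilon+\sigma^{-18}\delta p^{-2}.$$

For $b\ge2$ the last term is $\varepsilon$. For $b\le2$, the four entries of $\delta p^{-2}$ have the following exponents, in units of $-1/(2\sigma^2)$:
$$b^2-5(2-b)^2,\qquad -3b^2+12b-4,\qquad -5b^2+16b+8,\qquad -4b^2+12b-4 .$$
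All four are positive on $(b_1,2]$, which proves (b).

**Part (c).** Let $k=\lfloor e^{1/(10\sigma^2)}\rfloor$. On $1\le b\le3/2$ we have $\bar q=q$ and
$$p\le e^{-1/(8\sigma^2)},\qquad k^3q\le e^{-1/(5\sigma^2)},\qquad k^3p_1=\varepsilon,\qquad q^8\ge e^{-10/\sigma^2}.$$

Take a box $\Lambda\ni0$ with sides between 2 and $k$. Consider the event that it is stable and that its vertices are the only strong pins within distance $k$ of the origin. These events are disjoint, and each has probability at least $q^8/2$. Hence $u\gtrsim k^6q^8$.

We split the event $\{0\in U,\ n_0\ge3\}$ into three parts.

1. The cluster $I$ has diameter at most $k$. Lemma 4 with $D=k$, together with the boxes that have a vertex at the origin and the single site, gives probability $\lesssim k^3q^8\lesssim u/k^3$.
2. More than 60 strong pins lie within distance $2k$. This has probability $\lesssim(k^3q)^{60}\le e^{-12/\sigma^2}\lesssim u/k$.
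3. Neither of these occurs. Call such a site *heavy*. A heavy site has at least $k/2$ pinned sites within distance $k$. Heavy sites are strong pins, so any site has at most 60 of them within distance $k$. Counting these pairs in two ways and using translation invariance gives $(k/2)\,P(0\text{ heavy})\le60u$.

Thus $\sum_{n\ge3}f_n\lesssim1/k$. For $n\le2$ we have $\mu_n\lesssim p\le1/k$. Equation (1) now gives $0<\langle h^+\rangle\lesssim1/k$. ∎

## 4. Conclusions

At any disorder, the pinning fields are independent truncated Gaussians once the spin configuration is known. Their positive correlations reflect fluctuations of that configuration between samples.

At weak disorder, the spins that survive coercivity lie mostly in rectangular boxes held by eight strong pins. These boxes are large, with sides of order $1/p$, so almost all of their spins have nearly unbiased fields. This is why the average pinning field stays exponentially small while the magnetization reverses. It reaches order one at $|B|=2$, where the boxes shrink to cubes of eight spins. It rises again at $|B|=6/(2\sqrt2-1)$, where isolated spins take over. The discontinuity observed in [2] at $\sigma=2.14$ therefore cannot persist as a jump of order one when $\sigma\to0$.

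Two points remain open. For $b_0<b\le b_1$ we have the sharp magnetization and the lower bound $h_*$ on the average, but not the matching upper bound. We have also not shown that the increase (4) is a strict discontinuity at fixed σ.
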